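# Nichols algebras and the Gerstenhaber bracket in Hopf algebra cohomology

Claude

*Autonomous unpublished manuscript*

## Abstract

R. Hermann proved that the Gerstenhaber bracket vanishes on the cohomology ring of a quasi-triangular bialgebra. Over the complex numbers, we obtain this conclusion without an R-matrix for every cocycle deformation of the bosonization of a Nichols algebra over a semisimple Hopf algebra. This includes all finite dimensional pointed Hopf algebras with abelian group of group-like elements. We also show that such a deformation has the Betti numbers of its associated graded Hopf algebra, and that Hopf 2-cocycles on the bosonization are unobstructed. The proofs rest on a degeneration theorem in cyclic homology, which we deduce from the hard Lefschetz theorem.

**MSC 2020:** Primary 16E40; Secondary 16T05, 32S60, 55R80.

**Keywords:** Cyclic homology; Gerstenhaber algebras; Hopf algebras; Intersection cohomology; Nichols algebras.

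## Introduction

### Background

Let $L$ be a Hopf algebra over a field $k$. Its cohomology ring $\mathrm H^\bullet(L,k)=\operatorname{Ext}^\bullet_L(k,k)$ is a subalgebra of $\mathrm{HH}^\bullet(L)$, and M. Farinati and A. Solotar [FS04] showed that it is closed under the Gerstenhaber bracket. The restricted bracket is zero for Drinfel'd doubles by R. Taillefer [Ta04], and for cocommutative Hopf algebras by L. Menichi [Me11]. Main Theorem 4 of R. Hermann's monograph [He16] extends both results to all quasi-triangular bialgebras. Its proof contracts a loop of extensions by means of the braiding on the category of modules.

T. Karadağ and S. Witherspoon [KW21] ask what happens in the absence of a braiding. Extending [Ka20], they prove vanishing for tensor products of Taft algebras, whose cohomology lies in even degrees. We know of no more general vanishing theorem for Hopf algebras that are not quasi-triangular.

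### Main results

We work over $\mathbb C$. A *Nichols bosonization* is a graded Hopf algebra $H=\mathfrak B(V)\#K$, where $K$ is a semisimple Hopf algebra, $V$ is a finite dimensional Yetter–Drinfel'd module over $K$, and $\mathfrak B(V)$ is its Nichols algebra. The algebra $\mathfrak B(V)$ may be infinite dimensional, and need not be of diagonal type.

**Theorem 1** (= Theorem 5.2.2). *Let $L$ be a cocycle deformation of a Nichols bosonization. Then*
$$\{\alpha,\beta\}_L=0\qquad(\text{for all }\alpha,\beta\in \mathrm H^\bullet(L,\mathbb C)).$$
*Moreover, $\mathrm H^n(L,\mathbb C)\cong \mathrm H^n(\operatorname{gr}L,\mathbb C)$ as vector spaces for all $n$, where $\operatorname{gr}$ refers to the coradical filtration.*

**Corollary** (= Corollary 5.2.3). *Let $L$ be a finite dimensional pointed Hopf algebra with abelian group of group-like elements. The bracket vanishes on $\mathrm H^\bullet(L,\mathbb C)$ and on $\mathrm H^\bullet(L^*,\mathbb C)$.*

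For $\alpha$ of degree two, $\{\alpha,\alpha\}$ is the first obstruction to integrating $\alpha$. The higher obstructions vanish as well.

**Theorem 2** (= Theorem 6.1.1). *For a Nichols bosonization $H$, every homogeneous class in $\mathrm H^2(H,\mathbb C)$ is the leading term of a Hopf 2-cocycle.*

For finite dimensional Nichols algebras of diagonal type, I. Angiono and A. García Iglesias [AG19] construct the corresponding cleft objects case by case. Our argument uses no classification. Both theorems come from the following statement on the cyclic module $E^\theta$ of Section 2.1, whose Hochschild homology is $\operatorname{Tor}^H_\bullet(\mathbb C,\mathbb C)$.

**Theorem 3** (= Theorem 4.2.1). *For a Nichols bosonization, the map $\mathrm H_\bullet(E^\theta)\to\mathrm{HC}_\bullet(E^\theta)$ is injective.*

Hermann's theorem holds over any commutative ring, for bialgebras projective over it, and is not a special case of Theorem 1. The Corollary fails in positive characteristic (see 5.2.4). We do not settle whether the bracket vanishes for every finite dimensional complex Hopf algebra.

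Several ideas are borrowed. The relation between Nichols algebras and intersection complexes is due to M. Kapranov and V. Schechtman [KS20], following [BFS98]. Cyclic modules of the kind we use go back to [CM98] and [KR02], and Menichi [Me04] related them to the bracket. A related paracyclic description of perverse sheaves on a disc appears in [DKS23]. The passage from degeneration to deformations follows the pattern of the Bogomolov–Tian–Todorov theorem (cf. [KKP08]), using E. Getzler's connection [Ge93] and Z. Ran's lifting argument [Ra92].

### Outline

Chapter 1 fixes the algebraic setting, and Chapter 2 introduces the cyclic module. Chapter 3 realizes its terms by configurations of points in a half-plane. In Chapter 4 we identify its cyclic operator with a rotation and prove Theorem 3. Chapters 5 and 6 contain the applications.

### Conventions

We use Sweedler's notation. The grading of a graded Hopf algebra is called *weight*, and *degree* means (co)homological degree. Actions and coactions on tensor powers are diagonal. Commutators of operators are graded.

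## 1. Prerequisites

We recall what is needed on Nichols algebras, and describe the bracket on cochains.

### 1.1. Nichols bosonizations

**1.1.1.** A semisimple Hopf algebra $K$ is finite dimensional and cosemisimple, and its antipode is an involution [LR88]. The braiding of $V$ is $c(v\otimes w)=v_{(-1)}\cdot w\otimes v_{(0)}$. Let $c_i$ denote $c$ acting on the factors $i,i+1$ of $V^{\otimes d}$, and put
$$\partial=\sum_{i=1}^d c_1c_2\cdots c_{i-1},\qquad \Omega_0=\mathrm{id},\qquad \Omega_d=(\mathrm{id}\otimes\Omega_{d-1})\partial. \tag{1}$$
Then $\mathfrak B(V)_d=V^{\otimes d}/\operatorname{Ker}\Omega_d$. In $H=\mathfrak B(V)\#K$ we have $\Delta(v)=v\otimes1+v_{(-1)}\otimes v_{(0)}$.

A graded Hopf algebra with finite dimensional components and semisimple $H_0$ is a Nichols bosonization if, and only if, for all $j\ge2$ the multiplication $H_{j-1}\otimes H_1\to H_j$ is surjective and the comultiplication $H_j\to H_{j-1}\otimes H_1$ is injective (cf. [AS02]). Hence this class is closed under graded duals, and under deformation by cocycles supported in weight zero.

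Throughout, $\theta=S^2$ is the square of the antipode.

**Lemma 1.1.2.** *The automorphism $\theta$ has finite order, and restricts to an automorphism of the Yetter–Drinfel'd module $V$. On the $K$-coinvariants of $V^{\otimes d}$, the operator $\rho=c_1\cdots c_{d-1}$ is given by*
$$v^1\otimes\cdots\otimes v^d\longmapsto\theta(v^d)\otimes v^1\otimes\cdots\otimes v^{d-1}.$$

*Proof.* As $\theta$ is a Hopf automorphism fixing $K$, it respects the action and coaction on $V$. From $S(v)=-S(v_{(-1)})v_{(0)}$ we get $\theta(v)=S(v_{(-1)})\cdot v_{(0)}$, and thus $\theta^{-r}(v)=(v_{(-r)}\cdots v_{(-1)})\cdot v_{(0)}$. By [EG99] there is an $r\geq1$ with $a_{(1)}\cdots a_{(r)}=\varepsilon(a)1$ for all $a\in K$. So $\theta^r=\mathrm{id}$.

For $x\in V^{\otimes(d-1)}$ we have $\rho(x\otimes v)=x_{(-1)}\cdot v\otimes x_{(0)}$. If $\sum x\otimes v$ is coinvariant, then $\sum x_{(-1)}\otimes x_{(0)}\otimes v=\sum S(v_{(-1)})\otimes x\otimes v_{(0)}$. The formula follows. ∎

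### 1.2. Colinear cochains

**1.2.1.** For a Hopf algebra $L$, let $\mathcal O^n(L)$ be the space of right $L$-colinear maps $L^{\otimes n}\to L$. These maps form a suboperad of the Hochschild cochains, which contains the multiplication $m$ and the unit. The assignment $f\mapsto\varepsilon f$ identifies $\mathcal O^\bullet(L)$ with the standard complex computing $\mathrm H^\bullet(L,\mathbb C)$. Its inverse is given by
$$f(a^1,\dots,a^n)=(\varepsilon f)(a^1_{(1)},\dots,a^n_{(1)})\,a^1_{(2)}\cdots a^n_{(2)}.$$
The resulting map to $\mathrm{HH}^\bullet(L)$ is the embedding of [He16], which is induced by the functor $-\otimes L$ from modules to bimodules. Indeed, the bar resolutions are compared by the chain map
$$a^0\otimes\cdots\otimes a^{n+1}\longmapsto(a^0_{(1)}\otimes\cdots\otimes a^n_{(1)})\otimes a^0_{(2)}\cdots a^n_{(2)}a^{n+1}.$$

**1.2.2.** A *Hopf 2-cocycle* on $H$ is a convolution invertible map $\sigma:H\otimes H\to\mathbb C$ for which
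$$\mu_\sigma(a,b)=\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}$$
is associative with unit $1$. The *cocycle deformation* $H^\sigma$ is the coalgebra $H$ with multiplication $\sigma*m*\sigma^{-1}$.

The identity functor, with constraint $x\otimes y\mapsto x_{(0)}\otimes y_{(0)}\,\sigma^{-1}(x_{(1)},y_{(1)})$, is a monoidal equivalence from right $H$-comodules to right $H^\sigma$-comodules. It takes the algebra $(H,\mu_\sigma)$ to $H^\sigma$. Therefore $\mathrm H^\bullet(H^\sigma,\mathbb C)$, together with its bracket, is the cohomology of the fixed operad $\mathcal O=\mathcal O(H)$ for the differential $\delta=\{\mu_\sigma,-\}$.

## 2. A cyclic module

From now on, $H$ is a Nichols bosonization. We construct a chain complex dual to $\mathcal O$, and then describe it in terms of the braiding.

### 2.1. Definition and properties

**2.1.1.** Let $\sigma_j$ be the component of a cocycle $\sigma$ supported on $(H\otimes H)_j$. Call $\sigma$ *special* if it is $\theta$-invariant and $\sigma_0=\varepsilon\otimes\varepsilon$.

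Put $R_N=\mathbb C[s]/(s^{N+1})$. A *deformation of order $N$* is a $\theta$-invariant element $\mu\in\mathcal O^2\otimes R_N$ which is associative, has unit $1$, and is congruent to $m$ modulo $s$. In this section, $(R,\mu)$ is either $R_N$ with such a deformation, or $(\mathbb C,\mu_\sigma)$ with $\sigma$ special.

**2.1.2.** Let $E_n$ be the space of right $H$-coinvariants in $H^{\otimes(n+1)}$. Thus $E_0=\mathbb C$. For a right comodule $X$, the coinvariants of $X\otimes H$ are the elements $x_{(0)}\otimes S(x_{(1)})$, and those of $H\otimes X$ are the elements $S^{-1}(x_{(1)})\otimes x_{(0)}$. Hence $\varepsilon\otimes\mathrm{id}:E_n\to H^{\otimes n}$ is bijective, and $E_n$ is stable under
$$t(a^0\otimes\cdots\otimes a^n)=\theta^{-1}(a^n)\otimes a^0\otimes\cdots\otimes a^{n-1}.$$
For $f\in\mathcal O^p$, let $f\bullet_i x$ arise by applying $f$ to the factors $i,\dots,i+p-1$ of $x$. Then $t(f\bullet_ix)=f\bullet_{i+1}t(x)$ for $0\le i\le n-p$, and $t^{n+1}=\theta^{-1}$.

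The faces $d_i=\mu\bullet_i-$ (for $i<n$) and $d_n=d_0t$, together with the insertions of $1$, make $E\otimes R$ a paracyclic module. Its boundary $b$ and its Connes operator $B$ satisfy $bB+Bb=1-t^{n+1}$ [GJ93]. So $\theta$ acts trivially on homology, and the cyclic module of invariants $E^\theta\otimes R$ has the same homology as $E\otimes R$.

**2.1.3.** The above identities say that $E^\theta$ is a cyclic unital comp module over $\mathcal O^\theta$ in the sense of N. Kowalzig [Ko15]. We use the following results of that article. There are operators
$$\iota_f(a^0\otimes\cdots\otimes a^n)=\mu\big(a^0,f(a^1,\dots,a^p)\big)\otimes a^{p+1}\otimes\cdots\otimes a^n,$$
$\mathcal L_f$ and $\mathsf S_f$, where $\mathcal L_f$ is linear in $f$ and independent of $\mu$, and $b=-\mathcal L_\mu$. If $f$ is a normalized cocycle, then on normalized chains
$$[b,\iota_f]=0,\qquad [B,\iota_f]+[b,\mathsf S_f]=\mathcal L_f,\qquad [B,\mathsf S_f]=0. \tag{2}$$
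For two such cocycles, the operators induced on homology satisfy
$$\mathcal L_f=[B,\iota_f],\qquad \iota_{\{g,f\}}=[\iota_g,\mathcal L_f]. \tag{3}$$

**Lemma 2.1.4.** *Assume that $b$ vanishes on $E_1^\theta\otimes R$. Then the pairings $\langle f,x\rangle=\iota_fx\in E_0\otimes R=R$ identify the complex $\mathcal O\otimes R$ with $\operatorname{Hom}_R(E\otimes R,R)$, up to the signs of the differentials. In particular, $\theta$ acts trivially on its cohomology. The assumption holds for $\mu=m$.*

*Proof.* For $f$ and $x$ of degree $n$ we have $\langle f,x\rangle=(\varepsilon f)(\kappa x)$, where
$$\kappa(a^0\otimes\cdots\otimes a^n)=(\varepsilon\mu)\big(a^0,a^1_{(2)}\cdots a^n_{(2)}\big)\,a^1_{(1)}\otimes\cdots\otimes a^n_{(1)}.$$
The map $\kappa$ differs from the bijection $\varepsilon\otimes\mathrm{id}$ by terms divisible by $s$, or by terms of lower weight. So it is bijective.

Since $\theta$ acts trivially on $E_0$, the assumption gives $b(E_1\otimes R)=0$. For $x$ of degree $n+1$, the expressions $\pm\langle\delta f,x\rangle$ and $\langle f,bx\rangle$ agree except for their last terms, and these differ by $\pm b(\iota_fx)=0$.

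Finally, for $\mu=m$ both faces send $S^{-1}(h_{(2)})\otimes h_{(1)}$ to $\varepsilon(h)$. ∎

### 2.2. An explicit description

**2.2.1.** Let $\mu=m$, and define
$$\varphi(x^0\otimes\cdots\otimes x^n)=S^{-1}(x^n_{(2)})x^0_{(1)}\otimes S(x^0_{(2)})x^1_{(1)}\otimes\cdots\otimes S(x^{n-1}_{(2)})x^n_{(1)}.$$
By the antipode identities, $\varphi$ takes values in $E_n$ and factors through $\mathbb C\otimes_HH^{\otimes(n+1)}$. This quotient is spanned by the elements with $x^0=1$. On them, $(\varepsilon\otimes\mathrm{id})\varphi$ is a composite of the bijections $a\otimes a'\mapsto a_{(1)}\otimes S(a_{(2)})a'$, applied to adjacent factors. Hence
$$\varphi:\mathbb C\otimes_HH^{\otimes(n+1)}\xrightarrow{\ \sim\ }E_n.$$
Substituting in $\varphi$ shows that, on the left hand side, $d_i$ applies $\varepsilon$ to $x^i$, and $t$ is given by the same formula as in 2.1.2.

**2.2.2.** Let $U=\mathfrak B\#K^*$, with $\mathfrak B=\mathfrak B(W)$, be the graded dual of $H$. By 2.2.1, the graded dual of $E_n$ is the space of left $U$-coinvariants in $U^{\otimes(n+1)}$. Its cofaces insert $1$, and the transpose of $t$ is
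$$\tau(f^0\otimes\cdots\otimes f^n)=f^1\otimes\cdots\otimes f^n\otimes\theta^{-1}(f^0).$$
Let $M^n$ consist of the coinvariants that lie in $\mathfrak B^{\otimes(n+1)}$. These spaces are stable under $\tau$ and the cofaces.

The subspace $\mathfrak B\subseteq U$ is the graded dual of the projective $H$-module $P=H\otimes_K\mathbb C$. The surjection $H^{\otimes(\bullet+1)}\to P^{\otimes(\bullet+1)}$ is a morphism of projective resolutions of $\mathbb C$. Hence the inclusion of $M^\bullet$ into the graded dual of $E_\bullet$ is a quasi-isomorphism.

**2.2.3.** The space $(\mathfrak B^{\otimes(n+1)})_d$ is a quotient of $\bigoplus W^{\otimes d}$, with one summand for each division of $d$ letters into $n+1$ consecutive, possibly empty, blocks. We apply $\partial$ from (1) to such a divided tensor, with the understanding that its $i$-th term removes the $i$-th letter from its block.

**Lemma 2.2.4.** *This defines a map $\partial:(\mathfrak B^{\otimes(n+1)})_d\to W\otimes(\mathfrak B^{\otimes(n+1)})_{d-1}$. The space $M^n$ consists of the $K^*$-coinvariant elements of $\operatorname{Ker}\partial$.*

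*Proof.* Write the $U$-coaction as $\lambda=\sum\lambda_j$, where $\lambda_j$ has its first leg in $U_j$. Then $\lambda_0$ is the $K^*$-coaction. Expanding the product of the elements $w\otimes1+w_{(-1)}\otimes w_{(0)}$ gives $\lambda_1=(\mathrm{id}\otimes\lambda_0)\partial$, under the identification $U_1=W\otimes K^*$. So $\partial$ is well defined and has the same kernel as $\lambda_1$.

For $j\ge2$, coassociativity and the injectivity of $U_j\to U_{j-1}\otimes U_1$ show that $\lambda_{j-1}x=0$ implies $\lambda_jx=0$. ∎

## 3. Configuration spaces

We now realize $\operatorname{Ker}\partial$ as a cohomology group with compact supports.

### 3.1. The intersection complexes

**3.1.1.** Stratify $\operatorname{Sym}^d\mathbb C$ by the multiplicities of points. A stratum of configurations with $r$ distinct points has complex dimension $r$, and the open stratum is $\operatorname{Conf}_d\mathbb C$.

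Let $\mathcal W_d$ be the following local system on $\operatorname{Conf}_d\mathbb C$. Its fibre over the real configurations $x_1<\dots<x_d$ is $W^{\otimes d}$. Moving $x_{i+1}$ through the open upper half-plane $\mathbb H$ to the left of $x_i$ acts by $-c_i$. Let $F_d$ be the intersection complex extending $\mathcal W_d[d]$, and let $F_0=\mathbb C$. For a locally closed set $Y\subseteq\mathbb C$, put
$$\Gamma_d(Y)=R\Gamma_c(\operatorname{Sym}^dY,F_d).$$

**3.1.2.** We use three standard properties of intersection complexes [BBD82].

(a) On a stratum with $r<d$ distinct points, $F_d$ has cohomology in degrees $\le-r-1$.

(b) If $Y$ is homeomorphic to an open disc, then $\operatorname{Sym}^dY$ is a stratified cone, so $\Gamma_d(Y)$ is the costalk at a point of multiplicity $d$. For $d=1$, this is $W$ in degree $1$. For $d\ge2$, it lies in degrees $\ge2$, because the corestriction of $F_d$ to the smallest stratum, a complex line, lies in degrees $\ge0$.

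(c) Consider the open set of configurations in which $e$ of the points lie strictly to the left of the other $d-e$, or the open set where they lie strictly above them. On either set $F_d\cong F_e\boxtimes F_{d-e}$, since this holds for the local systems. In the second case, the fibres are identified by sliding the upper points to the left.

### 3.2. A half-plane with boundary intervals

Let $A=I_0\cup\dots\cup I_n\subseteq\mathbb R$ be a union of bounded open intervals with disjoint closures, listed from left to right.

**Lemma 3.2.1.** *The restriction $\Gamma_d(\mathbb H\cup A)\to\Gamma_d(A\setminus I_0)$ is a quasi-isomorphism. In particular, $\Gamma_d(\mathbb H\cup I_0)=0$ for $d\ge1$.*

*Proof.* The complement of $\operatorname{Sym}^d(A\setminus I_0)$ is filtered by the pieces
$$\operatorname{Sym}^e(\mathbb H\cup I_0)\times\operatorname{Sym}^{d-e}(A\setminus I_0)\qquad(e\ge1).$$
Choose a homeomorphism $\mathbb H\cup I_0\cong\mathbb R\times[0,\infty)$. Subtracting the least height of the $e$ points writes each piece as $Z\times[0,\infty)$. Every half-line $\{z\}\times[0,\infty)$ lies in a single stratum, and a constant sheaf on $[0,\infty)$ has no cohomology with compact supports. By base change, each piece contributes zero. ∎

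Orient the cells of $\operatorname{Conf}_dA$ by their increasing coordinates. Extension by zero then gives a map
$$q:\bigoplus W^{\otimes d}=\mathrm H^d_c(\operatorname{Conf}_dA,\mathcal W_d)\longrightarrow \mathrm H^0\Gamma_d(A),$$
with the sum indexed as in 2.2.3. For one interval, part (1) below is a form of the description of Nichols algebras in [KS20].

**Proposition 3.2.2.** *The complexes $\Gamma_d(A)$ and $\Gamma_d(\mathbb H\cup A)$ have cohomology in degree zero only. Moreover:*

1. *The map $q$ induces an isomorphism $(\mathfrak B^{\otimes(n+1)})_d\cong\mathrm H^0\Gamma_d(A)$.*
2. *Restriction identifies $\mathrm H^0\Gamma_d(\mathbb H\cup A)$ with $\operatorname{Ker}\partial$.*
3. *If an interval is added to $A$, extension by zero inserts $1$ at the corresponding place.*

*Proof.* We argue by induction on $d$, the case $d=0$ being trivial. The configurations in $A$ with $r$ distinct points form cells of real dimension $r$. So 3.1.2(a) shows that $\Gamma_d(A)$ lies in degrees $\le0$, and that $q$ is surjective.

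Let $Y=\operatorname{Sym}^d(\mathbb H\cup A)\setminus\operatorname{Sym}^dA$. It is filtered by the pieces $Y_e=\operatorname{Sym}^e\mathbb H\times\operatorname{Sym}^{d-e}A$ with $e\ge1$, and $Y_1$ is closed in $Y$. By 3.1.2(c),
$$R\Gamma_c(Y_e,F_d)\cong\Gamma_e(\mathbb H)\otimes\Gamma_{d-e}(A).$$
By 3.1.2(b) and induction, this lies in degrees $\ge2$ if $e\ge2$. For $e=1$, it is $W\otimes(\mathfrak B^{\otimes(n+1)})_{d-1}$ in degree $1$. Thus $R\Gamma_c(Y,F_d)$ lies in degrees $\ge1$, and its first cohomology embeds into that of $Y_1$.

Consequently, $\Gamma_d(\mathbb H\cup A)$ and $\Gamma_d(A)$ have the same cohomology in negative degrees, and there is an exact sequence
$$0\longrightarrow\mathrm H^0\Gamma_d(\mathbb H\cup A)\longrightarrow\mathrm H^0\Gamma_d(A)\xrightarrow{\ \beta\ }W\otimes(\mathfrak B^{\otimes(n+1)})_{d-1}. \tag{4}$$

By naturality, $\beta q$ is induced by the cellular coboundary from $\operatorname{Conf}_dA$ to $\mathbb H\times\operatorname{Conf}_{d-1}A$. This coboundary has one term for each point that can leave the real axis. For the $i$-th point, the incidence number is $(-1)^{i-1}$ up to a sign depending only on $d$, and the transport of the coefficient is $(-1)^{i-1}c_1\cdots c_{i-1}$. Hence
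$$\beta q=\pm(\mathrm{id}\otimes q)\partial. \tag{5}$$

Suppose that $n=0$. By Lemma 3.2.1, $\Gamma_d(A)$ has no cohomology in negative degrees, and $\beta$ is injective. Now (5), (1) and induction give $\operatorname{Ker}q=\operatorname{Ker}\Omega_d$. This proves the assertions on $\Gamma_d(A)$ for one interval. They follow for several intervals from 3.1.2(c) and the Künneth formula.

Lemma 3.2.1 then shows that $\Gamma_d(\mathbb H\cup A)$ is concentrated in degree zero, and (4) and (5) give part (2). Part (3) is clear on the source of $q$, and extension by zero commutes with restriction. ∎

## 4. The circle action

We pass from the half-plane to the unit disc $D$, on which the circle group $T$ acts by rotations. Fix $d\ge1$.

### 4.1. Equivariant lifts

**4.1.1.** The Cayley transform identifies $\mathbb H\cup\mathbb R$ with $\overline D\setminus\{1\}$. It extends to an embedding of $\{\operatorname{Im}z>-1\}$ into $\mathbb C$ that is isotopic to the inclusion, so it pulls $F_d$ back to $F_d$. We may therefore apply Proposition 3.2.2 to $D$, and to boundary arcs whose closures avoid $1$, listed counterclockwise from $1$.

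Consider $d$ distinct points on the circle, and move the last one counterclockwise across $1$. This path is homotopic to the one passing just inside the disc, so it acts on $W^{\otimes d}$ by $(-1)^{d-1}\rho$. It also changes the orientation given by the ordered coordinates by $(-1)^{d-1}$. Its effect on oriented cells with coefficients is therefore $\rho$.

A full rotation has monodromy $\rho^d$. By Lemma 1.1.2, applied to $U$, this is the identity on the tensors that are both $K^*$-coinvariant and $\theta$-invariant. The projection onto these tensors commutes with all $c_i$. It defines a $T$-equivariant direct summand $\mathcal W$ of $\mathcal W_d$, and thus a $T$-equivariant direct summand $F$ of $F_d$.

Let $\mathsf M^n$ be the weight $d$ part of $(M^n)^\theta$. Lemma 2.2.4 and Proposition 3.2.2 give
$$R\Gamma_c\big(\operatorname{Sym}^d(D\cup I_0\cup\dots\cup I_n),F\big)\cong\mathsf M^n\qquad(\text{in degree }0). \tag{6}$$

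**4.1.2.** We need two deep results.

(a) In a braided fusion category over $\mathbb C$, the pure braid group acts semisimply on every space $\operatorname{Hom}(Y,X_1\otimes\dots\otimes X_d)$ (P. Godfard [Go25, Thm. 1.1]). Hence it acts semisimply on $W^{\otimes d}$.

(b) If $G'$ is a semisimple perverse sheaf on a complex projective variety $Z$ and $\eta$ is an ample class, then $\eta^j:\mathrm H^{-j}(Z,G')\to\mathrm H^j(Z,G')$ is bijective for all $j\ge0$ (T. Mochizuki [Mo07]).

If $K$ is a group algebra, the braid group acts on $W^{\otimes d}$ through a finite quotient [ERW08]. In that case Maschke's theorem replaces (a), and the hard Lefschetz theorem of [BBD82] suffices for (b).

The next argument is the usual one for intersection complexes on cones (cf. [BL94]).

**Proposition 4.1.3.** *The forgetful map $\mathrm H^\bullet_{c,T}(\operatorname{Sym}^dD,F)\to\mathrm H^\bullet_c(\operatorname{Sym}^dD,F)$ is surjective.*

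*Proof.* By the cone structure, we may replace compact supports by supports at the origin. The map $\pi:\mathbb C^d\to\operatorname{Sym}^d\mathbb C$ is finite and equivariant, and only $0$ lies over the origin. Moreover, $F$ is an equivariant direct summand of $\pi_*G$, where $G$ is the intersection complex of $\pi^*\mathcal W$. So it suffices to treat the costalk $i^!G$ at $0$. Consider the long exact sequence
$$\cdots\longrightarrow \mathrm H^j_T(i^!G)\longrightarrow\mathrm H^j_T(\mathbb C^d,G)\xrightarrow{\ r\ }\mathrm H^j_T(\mathbb C^d\setminus0,G)\longrightarrow\cdots$$
of modules over $\mathrm H^\bullet_T(\mathrm{pt})=\mathbb C[\eta]$. Since $i^!G$ lies in degrees $\ge1$, the map $r$ is bijective for $j\le-1$.

Away from $0$, the complex $G[-1]$ is the pullback of a perverse sheaf $G'$ on $\mathbb P^{d-1}$, which is semisimple by 4.1.2(a). The target of $r$ is $\mathrm H^{j+1}(\mathbb P^{d-1},G')$, and $\eta$ acts on it as the hyperplane class, up to sign. By 4.1.2(b), this target is generated over $\mathbb C[\eta]$ in degrees $j\le-1$, and $\eta$ is injective on it in degrees $j\le-2$. It follows that $r$ is surjective in all degrees, and that $\eta$ is injective on $\mathrm H^j_T(\mathbb C^d,G)$ for $j\le-2$.

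The same injectivity holds for $j\ge-1$. Indeed, by the Gysin sequence, the kernel of $\eta$ in degree $j$ is a quotient of $\mathrm H^{j+1}(\mathbb C^d,G)$. This is the cohomology of the stalk at $0$, which vanishes in degrees $\ge0$.

As $r$ is surjective, $\mathrm H^\bullet_T(i^!G)$ embeds into $\mathrm H^\bullet_T(\mathbb C^d,G)$, so $\eta$ is injective on it too. The Gysin sequence of $i^!G$ now gives the claim. ∎

### 4.2. The degeneration theorem

**Theorem 4.2.1.** *For $\mu=m$, the map $\mathrm H_\bullet(E^\theta)\to\mathrm{HC}_\bullet(E^\theta)$ is injective.*

*Proof.* In characteristic zero, cyclic homology is computed by Connes' complex [Lo98]. We dualize in each weight and use 2.2.2. It then suffices to show that every class in $\mathrm H^p(\mathsf M^\bullet)$ has a representative $f$ with $\tau f=(-1)^pf$. In weight zero, the cohomology of $M^\bullet$ is $\mathbb C$ in degree zero, and there is nothing to prove. So let $d\ge1$.

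*Step 1: Moving arcs.* For $n\ge0$, let $Z_n$ be the space of tuples $I=(I_0,\dots,I_n)$ of open arcs in the circle whose closures are disjoint proper subsets, arranged in counterclockwise cyclic order. The group $T$ acts freely on $Z_n$, and the quotient is an open simplex. Let $Z_{-1}$ be a point, and put $X=\operatorname{Sym}^d\overline D$. The set
$$Y_n=\{(x,I)\in X\times Z_n\mid x\in\operatorname{Sym}^d(D\cup I_0\cup\dots\cup I_n)\}$$
is open and $T$-stable. Let $\mathcal G_n$ be the pullback of $F$ to $Y_n$, extended by zero to $X\times Z_n$.

Omitting an arc defines maps $d_i:X\times Z_n\to X\times Z_{n-1}$ with $d_i^{-1}Y_{n-1}\subseteq Y_n$, and hence morphisms $d_i^*\mathcal G_{n-1}\to\mathcal G_n$. The relabelling $I\mapsto(I_n,I_0,\dots,I_{n-1})$ preserves $\mathcal G_n$.

Represent $F$ by a fixed bounded below complex of sheaves on the Borel construction of $X$. Let $\mathcal K^n$ be the resulting Godement complex computing $\mathrm H^\bullet_T(X\times Z_n,\mathcal G_n)$. By functoriality, the complexes $\mathcal K^n$ with $n\ge0$ carry cofaces and cyclic operators $\tau$ that satisfy the cocyclic identities not involving degeneracies. They are coaugmented by $\mathcal K^{-1}$, which computes $\mathrm H^\bullet_{c,T}(\operatorname{Sym}^dD,F)$.

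*Step 2: The cohomology of $\mathcal K^n$.* Let $n\ge0$. Locally on $Z_n$, the motion of the arcs is induced by a continuous family of homeomorphisms of the circle. Their radial extensions preserve $D$ and the strata. By proper base change and (6), the direct image of $\mathcal G_n$ on $Z_n$ is therefore an equivariant local system in degree zero.

The Borel construction of $Z_n$ is contractible. So $\mathcal K^n$ has cohomology $\mathsf M^n$, concentrated in degree zero. The identification is made by evaluating at any tuple listed counterclockwise from $1$ as in 4.1.1. It does not depend on the tuple, because these tuples form a connected set on which $q$ is locally constant.

By Proposition 3.2.2(3), the cofaces are those of $\mathsf M^\bullet$. To compute the cyclic operator, move the last arc counterclockwise across $1$. By 4.1.1, this acts by $\rho^e$ on a summand of the source of $q$ that has $e$ points on this arc. By Lemma 1.1.2, it thus acts on $\mathsf M^n$ by
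$$f^0\otimes\dots\otimes f^n\longmapsto\theta(f^n)\otimes f^0\otimes\dots\otimes f^{n-1}.$$
Pullback along the relabelling is the inverse transport, which is the operator $\tau$ of 2.2.2.

*Step 3: Cyclic cocycles.* Let $\mathcal K^n_\lambda\subseteq\mathcal K^n$ and $\mathsf M^n_\lambda\subseteq\mathsf M^n$ be the invariants of $(-1)^n\tau$. They are preserved by the alternating sum of the cofaces, and $\mathcal K^0_\lambda=\mathcal K^0$. We obtain chain maps
$$\mathcal K^{-1}\longrightarrow\operatorname{Tot}\mathcal K_\lambda^{\ge0}\longrightarrow\operatorname{Tot}\mathcal K^{\ge0}.$$
Taking invariants of a finite group is exact, so by Step 2 these maps induce
$$\mathrm H^p_{c,T}(\operatorname{Sym}^dD,F)\longrightarrow\mathrm H^p(\mathsf M^\bullet_\lambda)\longrightarrow\mathrm H^p(\mathsf M^\bullet). \tag{7}$$
It remains to show that this composite is surjective.

*Step 4: Comparison with the forgetful map.* Choose $N>\max(d,p+1)$ and arcs $J_1,\dots,J_N$, listed as in 4.1.1. For $\Sigma\subseteq\{1,\dots,N\}$, let $\mathcal G_\Sigma$ be the restriction of $F$ to $\operatorname{Sym}^d(D\cup\bigcup_{j\in\Sigma}J_j)$, extended by zero to $X$. The sequence
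$$0\longrightarrow\mathcal G_\emptyset\longrightarrow\bigoplus_{|\Sigma|=1}\mathcal G_\Sigma\longrightarrow\cdots\longrightarrow\bigoplus_{|\Sigma|=N}\mathcal G_\Sigma\longrightarrow0$$
is exact. Indeed, its stalk at $x$ is either zero, or $F_x$ tensored with the cube of all $\Sigma$ that contain the indices of the arcs met by $x$. This cube is acyclic, as $x$ meets at most $d<N$ arcs. By (6), we get
$$\mathrm H^p_c(\operatorname{Sym}^dD,F)\cong\mathrm H^p(\check C^\bullet),\qquad\text{where }\check C^n=\bigoplus_{|\Sigma|=n+1}\mathsf M^n\quad(n\ge0).$$

Forgetting the equivariance and restricting to the subtuples of $(J_1,\dots,J_N)$ is compatible with the cofaces and the coaugmentations. By Step 2, it induces the diagonal map $\mathsf M^\bullet\to\check C^\bullet$. Hence (7), followed by the diagonal map, is the forgetful map of Proposition 4.1.3, and so is surjective.

Finally, the diagonal map is bijective on $\mathrm H^p$. It is a direct summand of $\operatorname{Hom}_H(-,\mathbb C)$ applied to the summation map
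$$\bigoplus_{|\Sigma|=n+1}P^{\otimes\Sigma}\longrightarrow P^{\otimes(n+1)}.$$
The augmented complex on the left is $(P\to\mathbb C)^{\otimes N}$, which is exact except at $n=N-1$. Since $p\le N-2$, the comparison theorem for projective resolutions applies. Thus (7) is surjective. ∎

## 5. Application I: The kernel of the Gerstenhaber bracket

We carry Theorem 4.2.1 over to deformed multiplications, and deduce Theorem 1.

### 5.1. Degeneration in families

**Proposition 5.1.1.** *Let $\mu$ be a deformation of order $N$. Then $B$ acts as zero on $\mathrm H_\bullet(E^\theta\otimes R_N,\mu)$, and the reduction map from this homology to $\mathrm H_\bullet(E^\theta,m)$ is surjective.*

*Proof.* Let $\bar E$ be the normalization of $E^\theta$, and let $u$ have degree $-2$. For $j\le N$, put
$$C(j)=\bar E\otimes R_j\otimes\big(\mathbb C[u,u^{-1}]/u\,\mathbb C[u]\big),$$
with differential $b+uB$. Let $\mathrm{HC}(j)$ be its homology, and let $\mathrm H(j)$ be the homology of $(\bar E\otimes R_j,b)$. By Connes' exact sequence, $u$ is surjective on $\mathrm{HC}(j)$ if, and only if, $\mathrm H(j)\to\mathrm{HC}(j)$ is injective. In that case $\mathrm H(j)=\operatorname{Ker}u$, and $B$ is zero on $\mathrm H(j)$.

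We show by induction that $u$ is surjective on $\mathrm{HC}(j)$, and that
$$0\longrightarrow\mathrm{HC}(0)\xrightarrow{\ s^j\ }\mathrm{HC}(j)\longrightarrow\mathrm{HC}(j-1)\longrightarrow0 \tag{8}$$
is exact, where $\mathrm{HC}(-1)=0$. For $j=0$, this is Theorem 4.2.1.

Let $j\ge1$. Differentiating the associativity and unit laws shows that $\mu'=d\mu/ds$ is a normalized cocycle modulo $s^j$. Since $b=-\mathcal L_\mu$, we have $[b,d/ds]=\mathcal L_{\mu'}$. By (2), Getzler's operator
$$\nabla=u\frac d{ds}-\iota_{\mu'}-u\,\mathsf S_{\mu'}:\ C(j)\longrightarrow C(j-1)$$
therefore commutes with $b+uB$.

Let $\gamma:\mathrm{HC}(j-1)\to\mathrm{HC}(0)$ be the connecting map. A class in its image is represented by a cycle $y$ with $s^jy=(b+uB)x$ for some $x\in C(j)$. Applying $\nabla$ shows that $j\,s^{j-1}uy$ is a boundary in $C(j-1)$. By (8) for $j-1$, the class of $uy$ is zero. Hence $\gamma u=u\gamma=0$. As $u$ is surjective on $\mathrm{HC}(j-1)$, we get $\gamma=0$. So (8) is exact, and $u$ is surjective on its middle term.

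The Snake Lemma, applied to $u$ acting on (8), now shows that each map $\mathrm H(j)\to\mathrm H(j-1)$ is surjective. ∎

### 5.2. The vanishing theorem

**Lemma 5.2.1.** *Let $\sigma$ be a Hopf 2-cocycle with $\sigma_0=\varepsilon\otimes\varepsilon$. There is a special cocycle $\sigma'$ with $(H,\mu_\sigma)\cong(H,\mu_{\sigma'})$ as comodule algebras.*

*Proof.* Suppose that $\sigma_i$ is $\theta$-invariant for all $i<j$. The cocycle identity in weight $j$ expresses the Hochschild coboundary of $\sigma_j$ in terms of these lower components, so this coboundary is invariant. Let $\bar\sigma_j$ be the average of $\sigma_j$ under $\theta$. Then $\sigma_j-\bar\sigma_j$ is a Hochschild cocycle with average zero. By Lemma 2.1.4, it is the coboundary of a functional $g$ supported on $H_j$.

Transport the multiplication along the comodule automorphism $a\mapsto a\pm g(a_{(1)})a_{(2)}$. For the appropriate sign, this replaces $\sigma_j$ by $\bar\sigma_j$ and keeps the lower components. The automorphism does not raise weights and is the identity in weights below $j$. Hence the composite over all $j$ is well defined. ∎

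**Theorem 5.2.2.** *Let $L=H^\sigma$ be a cocycle deformation of a Nichols bosonization. Then the Gerstenhaber bracket vanishes on $\mathrm H^\bullet(L,\mathbb C)$, and $\mathrm H^n(L,\mathbb C)\cong\mathrm H^n(\operatorname{gr}L,\mathbb C)$ for all $n$.*

*Proof.* The component $\sigma_0$ is a cocycle, and $\operatorname{gr}L=H^{\sigma_0}$ is a Nichols bosonization by 1.1.1. Moreover, $L$ is its deformation by $\sigma*\sigma_0^{-1}$. So we may assume that $\sigma_0=\varepsilon\otimes\varepsilon$ and $\operatorname{gr}L=H$. By Lemma 5.2.1 and 1.2.2, we may further assume that $\sigma$ is special.

The sum $\sum_js^j\sigma_j$ is a cocycle over $\mathbb C[s]$, being the pullback of $\sigma$ along the Hopf endomorphism that multiplies $H_j$ by $s^j$. Give $s$ weight one. The associated multiplication is homogeneous, and makes $E^\theta[s]$ a complex of graded free $\mathbb C[s]$-modules. In weights $\le N$, this complex agrees with its reduction modulo $s^{N+1}$.

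By Proposition 5.1.1, $B$ is zero on the homology of $E^\theta[s]$, and a homogeneous basis of $\mathrm H_\bullet(E^\theta,m)$ lifts to homogeneous cycles. These cycles define a chain map
$$\mathrm H_\bullet(E^\theta,m)[s]\longrightarrow E^\theta[s],$$
whose source has zero differential. It is a quasi-isomorphism modulo $s$, and hence in every weight. Both complexes are free and bounded below, so it is a homotopy equivalence. Setting $s=1$, we find that
$$\mathrm H_\bullet(E^\theta,\mu_\sigma)\cong\mathrm H_\bullet(E^\theta,m),$$
and that $B$ is zero on the left hand side.

In particular, $\mathrm H_0(E^\theta,\mu_\sigma)=\mathbb C$, so $b$ vanishes on $E_1^\theta$. By Lemma 2.1.4 and 1.2.2, $\mathrm H^n(L,\mathbb C)$ is the dual of $\mathrm H_n(E^\theta,\mu_\sigma)$. This proves the second assertion.

By the same lemma, any two classes are represented by normalized $\theta$-invariant cocycles $f$ and $g$. We may assume that their degrees are positive, since scalars have zero bracket with everything. As $B$ is zero on homology, (3) shows that $\mathcal L_f$ is zero on homology, and then so is $\iota_{\{g,f\}}$. Thus $\{g,f\}$ pairs to zero with all homology classes of its degree, and its class vanishes. ∎

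**Corollary 5.2.3.** *Let $L$ be a finite dimensional pointed Hopf algebra with abelian group of group-like elements. The bracket vanishes on $\mathrm H^\bullet(L,\mathbb C)$ and on $\mathrm H^\bullet(L^*,\mathbb C)$.*

*Proof.* By [An13], $H=\operatorname{gr}L$ is a Nichols bosonization over a group algebra. By [AG19, Cor. 1.2], $L$ is a cocycle deformation of $H$. So Theorem 5.2.2 applies to $L$.

By 1.2.2, the categories of modules over $L^*$ and $H^*$ are monoidally equivalent. Such an equivalence preserves the bracket [He16, Thm. 2], and Theorem 5.2.2 applies to the Nichols bosonization $H^*$. ∎

**Examples 5.2.4.** If $L$ is the coordinate ring of an affine group scheme, then $\mathrm H^1(L,k)$ is its Lie algebra, and the Gerstenhaber bracket is the commutator of invariant derivations. This shows that none of the following hypotheses can be omitted.

1. *The Nichols condition.* The coordinate ring of the Heisenberg group is coradically graded with $K=\mathbb C$, but is not generated in weight one. Its bracket is non-zero.
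2. *Semisimplicity of $K$.* The algebra $\mathbb C[x,g^{\pm1}]$, with $g$ group-like and $\Delta x=x\otimes1+g\otimes x$, is the bosonization of a Nichols algebra over the group algebra of $\mathbb Z$. Its Lie algebra is that of the affine group of the line, which is not abelian.
3. *Characteristic zero.* In characteristic $p$, the same formulas make $k[x,g]/(x^p,g^p-1)$ a pointed Hopf algebra of dimension $p^2$ with cyclic group of group-like elements. Its Lie algebra is again not abelian.

## 6. Application II: The existence of Hopf cocycles

### 6.1. Vanishing of all obstructions

As $K$ is semisimple, $\mathrm H^2(H,\mathbb C)$ has no component of weight zero.

**Theorem 6.1.1.** *Let $H$ be a Nichols bosonization, and let $\alpha\in\mathrm H^2(H,\mathbb C)$ have weight $j>0$. There is a Hopf 2-cocycle*
$$\sigma=\varepsilon\otimes\varepsilon+\sigma_j+\sigma_{2j}+\cdots$$
*such that $\sigma_j$ represents $\alpha$.*

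*Proof.* Represent $\alpha$ by a normalized $\theta$-invariant cocycle $f\in\mathcal O^2$ of weight $j$, meaning that $\varepsilon f$ is supported in weight $j$. Then $m+sf$ is a deformation of order one. We show that every deformation $\mu$ of order $N\ge1$ extends to order $N+1$.

By Proposition 5.1.1, a basis of $\mathrm H_\bullet(E^\theta,m)$ lifts to cycles over $R_N$. As in the previous chapter, these give a homotopy equivalence from $\mathrm H_\bullet(E^\theta,m)\otimes R_N$ to $E\otimes R_N$. In particular, Lemma 2.1.4 applies. It shows that $(\mathcal O\otimes R_N,\{\mu,-\})$ is homotopy equivalent to a free complex with zero differential. Therefore
$$s^N:\mathrm H^3(\mathcal O,m)\longrightarrow\mathrm H^3(\mathcal O\otimes R_N,\mu)$$
is injective.

Let $\tilde\mu$ be the lift of $\mu$ to $R_{N+1}$ with top coefficient zero. Its associator is $\tfrac12\{\tilde\mu,\tilde\mu\}=s^{N+1}o$ for a normalized $\theta$-invariant 3-cocycle $o$. Differentiating gives
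$$\{\mu,\,d\tilde\mu/ds\}=(N+1)\,s^No\qquad(\text{over }R_N).$$
By injectivity, $o=\{m,g\}$ for some $g$, which may be chosen normalized and $\theta$-invariant. Then $\tilde\mu-s^{N+1}g$ is a deformation of order $N+1$.

If the coefficient of $s^i$ in $\mu$ has weight $ij$ for all $i$, then $o$ has weight $(N+1)j$, and $g$ may be chosen of that weight. The resulting power series is thus a finite sum on each element of $H\otimes H$. Setting $s=1$ and applying $\varepsilon$ gives $\sigma$. It is convolution invertible because $\sigma_0=\varepsilon\otimes\varepsilon$. ∎
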